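\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{A Short Proof of the Characterisation of\\ Bi-Compositional Division Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Schlegel's characterisation of the
division rules satisfying bilateral consistency, composition down and
composition up. These rules serve classes of claimants in order of priority. On
a class with three or more members they are log-exponential, weighted
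constrained equal awards (CEA) or weighted constrained equal losses (CEL).

The proof considers the direction in which an award path leaves the origin and
the direction in which it reaches the claims vector. Unless the class uses
weighted CEA or weighted CEL, these directions have the forms $(h_i(c_i))_i$ and
$(g_i(c_i))_i$, and the composition axioms give
\[
 h_i'=h_i/g_i,\qquad g_i'=g_i/h_i .
\]
Solving this system yields the log-exponential rules. No equal-sacrifice
representation theorem is needed, and asymmetric rules are treated directly.
\end{abstract}

\section{Introduction}

When an estate is too small to honour the claims on it, its value is often
uncertain at the time a division is proposed, and some claimants may settle
before the others. Three classical axioms ask that the outcome not depend on
such accidents of timing. Under composition down, a shortfall can be handled by
treating the proposed awards as claims. Under composition up, a windfall can be
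handled by dividing it according to the unpaid claims. Under bilateral
consistency, two claimants who divide their joint award again, after everyone
else has left, end up where they began.

\citet{Moulin2000} determined the homogeneous rules with these properties and
asked what happens without homogeneity. \citet{Schlegel2026} has given the
complete answer. The claimants are ranked in priority classes. A class with two
members may follow any difference rule of \citet{Chambers2006} other than
absolute priority. A larger class follows weighted constrained equal awards
(CEA), weighted constrained equal losses (CEL), or a log-exponential rule. The
last of these equalises the ratios
$\varphi_{\theta_i}(x_i)/\varphi_{\theta_i}(c_i)$ of transformed awards to
transformed claims, where $\varphi_\theta(x)=(e^{\theta x}-1)/\theta$.

Most of the work in Schlegel's proof goes into finding the functions
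$\varphi_\theta$. That proof constructs semigroups of gain and loss maps and
first treats symmetric rules. It extends such a rule to populations of arbitrary
size, verifies the hypotheses of the equal-sacrifice theorem of
\citet{Young1988}, and applies that theorem to awards and to losses. The two
resulting utilities are shown to be concave and then continuously
differentiable, and a functional equation linking them is solved. Asymmetric
rules are reduced to symmetric rules on auxiliary populations, and a further
pair of functional equations aligns the claimants.

We prove the same theorem without these steps, by reading the functions off the
slopes of the award paths. The main case is a class in which all positive claims
are partially satisfied at every interior endowment. With three or more
claimants, consistency implies that the path for claims $c$ leaves the origin in
a direction $(h_i(c_i))_i$ and arrives at $c$ in a direction $(g_i(c_i))_i$. By
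composition down, the part of this path below any of its points $x$ is the path
for claims $x$. So the ratios $h_j(x_j)/h_i(x_i)$ are constant along the path,
and the path arrives at $x$ in direction $(g_i(x_i))_i$. Differentiating along
the path separates the variables: $g_ih_i'/h_i$ is a constant. By duality so is
$h_ig_i'/g_i$. After normalising both constants to one, we have
\[
 h_i'=\frac{h_i}{g_i},\qquad g_i'=\frac{g_i}{h_i}.
\]
It follows that $1/g_i-1/h_i$ is a constant $\theta_i$. Hence
$h_i'=1+\theta_ih_i$, which is the differential equation of
$\varphi_{\theta_i}$.

In the remaining case we may assume, by duality, that some claimant can be paid
in full before another. The awards of two other claimants at that moment turn
out not to depend on their claims, once these are large enough. This forces
weighted CEA.

Every result on claims problems that we use is proved below, including Chambers'
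description of the two-claimant rules.

\subsection{Related literature}

\emph{The characterisation and its first proof.}
Theorem~\ref{thm:main} is Theorem~2.2 of \citet{Schlegel2026}, and our
contribution is the proof alone. We keep that paper's division of the problem
into the priority partition, a strictly interior case and a boundary case. We
also adapt four of its elementary arguments: the comparison of paths in
Lemma~\ref{lem:cont}(a), the corner argument for absolute priority in
Lemma~\ref{lem:early}, the use of short segments in Lemma~\ref{lem:tied}, and
the passage from a vector of caps to weighted CEA. The new parts are the
treatment of the strictly interior case and the direct construction of the caps,
which Schlegel obtains as limits of iterated gain maps.
\citet{SchlegelMamageishvili2026} build on the symmetric case of the theorem in
an application to auto-deleveraging.

\emph{Award paths and consistency.}
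Proposition~\ref{prop:chambers} is due to \citet{Chambers2006}, who also
constructed consistent non-homogeneous rules satisfying both composition axioms.
We include a proof for completeness and claim no novelty for it. The reduction
to pairs in Lemma~\ref{lem:pairs}, and its use for continuity, go back to
\citet{Chun1999} and \citet{HokariThomson2008}. \citet{Thomson2013} reproves
Moulin's theorem by comparing three-claimant paths with their projections. Our
argument is in the same geometric spirit, but without homogeneity the paths need
not be piecewise linear.

\emph{Functional equations.}
Lemma~\ref{lem:direction} is the usual solution of Sincov's equation
\citep{Aczel1966}, adjusted to the requirement that the three claimants be
distinct. Spreading differentiability from one point to all points by means of
an identity is a standard device in that literature.

\section{Model, preliminaries and main result}

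\subsection{Claims problems and rules}

The set $N^\ast$ of {\bf potential agents} has at least three members and may be
infinite. A {\bf claims problem} consists of a finite nonempty
$N\subseteq N^\ast$, claims $c\in\R_+^N$ and an endowment $E\in[0,\norm c]$,
where $\norm v:=\sum_i|v_i|$. A {\bf rule} $r$ selects for each problem a vector
of {\bf awards} $x=r(c,E)$ with $0\le x\le c$ and $\norm x=E$. We leave $N$
implicit and write $c_{ij}:=(c_i,c_j)$. The {\bf award path} of $c$ is
\[
 \Pi(c):=\{r(c,E):0\le E\le\norm c\}.
\]
It contains exactly one point with each total $E$, so the paths determine the
rule.

\subsection{Axioms}

We state each of the three axioms in its usual form and in terms of paths.
\begin{description}[leftmargin=2.2em, style=nextline]
\item[Composition down (CD).] If $x=r(c,E)$ and $E'\le E$, then
$r(c,E')=r(x,E')$. Equivalently, $\Pi(x)\subseteq\Pi(c)$ for all $x\in\Pi(c)$.
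\item[Composition up (CU).] If $x=r(c,E)$ and $E\le E'\le\norm c$, then
$r(c,E')=x+r(c-x,E'-E)$. Equivalently, $x+\Pi(c-x)\subseteq\Pi(c)$ for all
$x\in\Pi(c)$.
\item[Bilateral consistency (CONS).] If $x=r(c,E)$ and $i\ne j$, then
$x_{ij}=r(c_{ij},x_i+x_j)$. Equivalently, $x_{ij}\in\Pi(c_{ij})$ for all
$x\in\Pi(c)$.
\end{description}
A fourth property will be a conclusion.
\begin{description}[leftmargin=2.2em, style=nextline]
\item[Continuity (CONT).] On each population, $r$ is a continuous function of
$(c,E)$.
\end{description}

Under CD we have $r(c,E')\le r(c,E)$ for $E'\le E$. As the awards sum to $E$,
each of them is nondecreasing and $1$-Lipschitz in $E$. In particular $x_i+x_j$
takes every value in $[0,c_i+c_j]$ along $\Pi(c)$. If CONS also holds, the
projection of $\Pi(c)$ on a pair is therefore all of $\Pi(c_{ij})$.

\subsection{The log-exponential and weighted rules}

Let $\varphi_\theta(x):=(e^{\theta x}-1)/\theta$ for $\theta\neq0$, and
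$\varphi_0(x):=x$. Given real parameters $(\theta_i)_i$, the
{\bf log-exponential rule} selects the awards $x$ with
\begin{equation}\label{eq:logexp}
 \varphi_{\theta_i}(x_i)=\lambda\,\varphi_{\theta_i}(c_i)\qquad(i\in N).
\end{equation}
Given positive weights $(w_i)_i$, {\bf weighted CEA} selects
$x_i=\min\{c_i,w_i\mu\}$ and {\bf weighted CEL} selects
$x_i=\max\{c_i-w_i\mu,0\}$. In each case the level $\lambda\in[0,1]$ or
$\mu\ge0$ is common to all claimants and is set to make $\norm x=E$.

\subsection{Chambers' two-claimant rules}

Fix two agents $i,j$. A {\bf difference curve} is a coordinatewise nondecreasing
map $\gamma:\R\to\R^2$ with $\gamma_i(t)+\gamma_j(t)=t$, one of whose
coordinates is convex. The other is then concave. The segment of $\gamma$ over
$[t,t+L]$ has {\bf displacement} $\gamma(t+L)-\gamma(t)$. A rule for the pair is
a {\bf difference rule} if every claims vector is the displacement of a segment
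of some difference curve $\gamma$ satisfying
\begin{equation}\label{eq:segment}
 r\big(\gamma(t+L)-\gamma(t),\,E\big)=\gamma(t+E)-\gamma(t)
 \qquad\text{for all $t$ and all }0\le E\le L.
\end{equation}
In words, each segment, moved to the origin, is the award path of its
displacement.

\begin{proposition}[Difference rules; \citealp{Chambers2006}]\label{prop:chambers}
A two-claimant rule satisfies CD and CU if and only if it is a difference rule.
\end{proposition}

We prove this in Appendix~\ref{app:chambers}. After a translation, a curve
satisfying \eqref{eq:segment} and having a segment of displacement $c$ has
$\gamma(E)=r(c,E)$ on $[0,\norm c]$. We then say that it {\bf extends} $\Pi(c)$.

Claimant $i$ has {\bf absolute priority} over $j$ if $r_i(c,E)=\min\{c_i,E\}$ in
all problems for the pair. This is the difference rule given by the single curve
$\gamma(t)=(\min\{t,0\},\max\{t,0\})$.

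\subsection{Priority classes and the characterisation}

Take a partition of $N^\ast$ into classes, a strict linear order on the classes
and a rule for each class. Their {\bf priority composition} serves the finitely
many classes that meet $N$ in the given order. Each class gets the smaller of
its total claim and what remains of the endowment, and divides this amount by
its own rule.

\begin{theorem}[Characterisation; \citealp{Schlegel2026}]\label{thm:main}
The rules satisfying CONS, CD and CU are exactly the priority compositions in
which
\begin{enumerate}[label=\textup{(\roman*)}]
\item each class with three or more members follows a log-exponential rule,
weighted CEA or weighted CEL;
\item each class with two members follows a difference rule that gives absolute
priority to neither;
\item each class with one member passes its amount to that member.
\end{enumerate}
All of these rules satisfy CONT.
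\end{theorem}

\subsection{Preliminaries}

We record three preliminary facts: duality, continuity and the priority
partition. We also use that a consistent rule is determined by its two-claimant
restrictions when these satisfy CD and CU (Lemma~\ref{lem:pairs} in
Appendix~\ref{app:pairs}).

\subsubsection{Duality}

The {\bf dual} of $r$ is the rule $r^\ast(c,E):=c-r(c,\norm c-E)$. Its paths are
$\Pi^\ast(c)=c-\Pi(c)$, so $r^{\ast\ast}=r$ and duality preserves CONS. For
$x\in\Pi(c)$ and $y=c-x$ we have
\[
 \Pi^\ast(y)=c-\big(x+\Pi(c-x)\big),\qquad y+\Pi^\ast(c-y)=c-\Pi(x).
\]
Thus duality exchanges CD and CU. It also exchanges weighted CEA and weighted
CEL, and it reverses absolute priority.

\subsubsection{Continuity}

\begin{lemma}[Monotonicity in claims and continuity]\label{lem:cont}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let a two-claimant rule satisfy CD and CU. If one claim rises by $\delta$
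at a fixed endowment, its owner's award rises by an amount in $[0,\delta]$. The
rule is continuous.
\item CONS, CD and CU imply CONT.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $c'$ be $c$ with $c_i$ raised by $\delta$, and let
$f(E):=r_i(c',E)-r_i(c,E)$. The other claimant gets at most $c_j$, so
$f(\norm c)\ge0$. If $f(E)<0$, then $f$ vanishes at some larger endowment. The
two paths meet there, and CD gives $f(E)=0$, a contradiction. So $f\ge0$.
Applying this to $r^\ast$ at the endowment $D=\norm c-E$ gives
\[
 c_i+\delta-r_i(c',E)=r_i^\ast(c',D+\delta)\ge r_i^\ast(c',D)
 \ge r_i^\ast(c,D)=c_i-r_i(c,E),
\]
so $f\le\delta$. Comparing any two problems $(c,E)$ and $(c',E')$ through the
coordinatewise maximum of their claims, we find that each award differs by at
most $\norm{c-c'}+|E-E'|$.

(b) Let $|N|\ge2$ and $(c^n,E^n)\to(c,E)$. By CONS and (a), each limit point $x$
of the bounded sequence $r(c^n,E^n)$ has $x_{ij}\in\Pi(c_{ij})$ for all pairs.
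Since $\norm x=E$, Lemma~\ref{lem:pairs} gives $x=r(c,E)$.
\end{proof}

\subsubsection{The priority partition}

Let $r$ satisfy CONS, CD and CU. Write $i\succ j$ if $i$ has absolute priority
over $j$. Write $i\sim j$ if $i=j$ or neither has absolute priority over the
other.

Given positive claims $c$, let $I_i$ be the set of endowments with
$0<r_i(c,E)<c_i$. It is a nonempty open interval. We say that $i$ {\bf starts}
at $\inf I_i$ and {\bf finishes} at $\sup I_i$, and we use ``before'' in the
strict sense. The inequalities
\[
 \inf I_i<\inf I_j,\qquad \sup I_i<\sup I_j,\qquad \sup I_i\le\inf I_j
\]
say, respectively, that $\Pi(c_{ij})$ contains a point with $x_i>0=x_j$, a point
with $x_i=c_i$ and $x_j<c_j$, and the point $(c_i,0)$. Whether they hold
therefore depends on $c_{ij}$ alone, and not on who else is present.

A nondecreasing convex function can be constant on an interval only at its
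minimum, and a nondecreasing concave function only at its maximum. So in a
two-claimant problem, $i$'s award is strictly increasing on $I_i$ by
Proposition~\ref{prop:chambers}.

\begin{lemma}[Finishing first]\label{lem:early}
Suppose $i$ finishes before $j$ for some positive claims $c=(c_i,c_j)$. Then for
every $a>0$ there is $s\ge0$ such that, for all $b\ge s$, the first point of
$\Pi(a,b)$ at which $i$ is paid in full is $(a,s)$. If moreover
$(c_i,0)\in\Pi(c)$, then $i\succ j$.
\end{lemma}

\begin{proof}
Let $\gamma$ extend $\Pi(c)$, and let $i$ finish at $t_0\in(0,\norm c)$. The
function $\gamma_i$ is $0$ at $0$ and equals $c_i$ on $[t_0,\norm c]$, so it is
not convex. Being concave and nondecreasing, it equals $c_i$ on $[t_0,\infty)$
and is unbounded below. Choose $t<t_0$ with $\gamma_i(t)=c_i-a$, and put
$s:=\gamma_j(t_0)-\gamma_j(t)$. The segment over $[t,\,t_0+b-s]$ has
displacement $(a,b)$, and \eqref{eq:segment} gives the first assertion.

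If $(c_i,0)\in\Pi(c)$, the nondecreasing convex function $\gamma_j$ vanishes on
$[0,t_0]$ and hence on $(-\infty,t_0]$. Then $s=0$ for every $a$, which is
absolute priority.
\end{proof}

\begin{lemma}[Starting and finishing together]\label{lem:tied}
Let $j\sim k$ and $j\ne k$. For every sufficiently small $b>0$ there is $d>0$
such that $I_j=I_k$ whenever $j$ claims $b$ and $k$ claims $d$.
\end{lemma}

\begin{proof}
Give the pair any positive claims. The intervals $I_j$ and $I_k$ intersect,
since otherwise Lemma~\ref{lem:early} gives absolute priority. Both awards
increase strictly on $I_j\cap I_k$. For small $b$, this part of the path has a
segment with displacement $(b,d)$ for some $d>0$. By \eqref{eq:segment}, both
awards increase strictly along all of $\Pi(b,d)$, so neither claimant starts or
finishes before the other.
\end{proof}

\begin{proposition}[Priority partition]\label{prop:priority}
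The relation $\sim$ is an equivalence, and $\succ$ induces a strict linear order
on its classes.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:early}, whichever positive claims we choose on a population
containing $i$ and $j$, we have $i\succ j$ exactly when $\sup I_i\le\inf I_j$.
Hence $\succ$ is asymmetric and transitive. Now let $i,j,k$ be distinct with
$j\sim k$. By Lemma~\ref{lem:tied} we can choose their claims so that $I_j=I_k$.
Then $i\succ j$ if and only if $i\succ k$, and $j\succ i$ if and only if
$k\succ i$. So $\sim$ is transitive and $\succ$ is well defined on its classes.
\end{proof}

\section{Proof}

In Sections~\ref{sec:direction}--\ref{sec:boundary}, $r$ satisfies CONS, CD and
CU, and $B$ is a class of $\sim$ with at least three members. We identify the
rule on the pairs in $B$. It suffices to consider positive claims, since a
two-claimant problem with a zero claim has only one feasible division.

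Section~\ref{sec:direction} describes the initial direction of the award paths.
Section~\ref{sec:interior} uses this description when no member of $B$ ever
starts or finishes before another. Section~\ref{sec:boundary} treats the
opposite case, and Section~\ref{sec:proof} assembles the theorem.

\subsection{The initial direction}\label{sec:direction}

If $i$ claims $a>0$ and $j$ claims $b>0$, the {\bf initial slope} of their path
is
\[
 \sigma_{ij}(a,b):=\lim_{E\downarrow0}\frac{r_j((a,b),E)}{r_i((a,b),E)}.
\]

\begin{lemma}[Separation of the initial slopes]\label{lem:direction}
Suppose all initial slopes for pairs in $B$ exist and are positive and finite.
Then there are nondecreasing functions $h_i:(0,\infty)\to(0,\infty)$, $i\in B$,
with
\begin{equation}\label{eq:separate}
 \sigma_{ij}(a,b)=\frac{h_j(b)}{h_i(a)}\qquad(i\ne j,\ a,b>0).
\end{equation}
\end{lemma}

\begin{proof}
Give distinct $i,j,k\in B$ positive claims $(a,b,d)$. By the hypothesis none of
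them starts before another, so their awards $x$ are positive for $E>0$. Letting
$E\downarrow0$ in $x_k/x_i=(x_j/x_i)(x_k/x_j)$ and using CONS, we get
\begin{equation}\label{eq:sincov}
 \sigma_{ik}(a,d)=\sigma_{ij}(a,b)\,\sigma_{jk}(b,d).
\end{equation}
Fix $k$, and put $h_i(a):=1/\sigma_{ik}(a,1)$ for $i\ne k$. Then
\eqref{eq:sincov} with $d=1$ gives \eqref{eq:separate} for the pairs not
containing $k$. For general $d$ it now reads
$h_i(a)\sigma_{ik}(a,d)=h_j(b)\sigma_{jk}(b,d)$. This holds for all distinct
$i,j\in B\setminus\{k\}$ and all $a,b$, so the common value depends only on $d$.
Calling it $h_k(d)$ gives \eqref{eq:separate} for the remaining pairs. Finally,
$\sigma_{ij}(a,b)$ is nondecreasing in $b$ by Lemma~\ref{lem:cont}(a), so each
$h_j$ is nondecreasing.
\end{proof}

\subsection{The strictly interior case}\label{sec:interior}

Call $r$ {\bf strictly interior} on $B$ if, for all positive claims, no member
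of $B$ starts or finishes before another. Both awards then increase strictly
along every path for two positive claims in $B$, and the same is true of
$r^\ast$.

We use two textbook facts \citep[Chapter~5]{Royden1988}. First, a monotone
function on an interval has a finite derivative at some point, indeed almost
everywhere. Second, a continuous function on an interval whose left derivative
vanishes everywhere is constant. By subtracting a primitive, it follows that a
continuous function with a continuous left derivative is $C^1$.

\begin{proposition}[The strictly interior case]\label{prop:interior}
If $r$ is strictly interior on $B$, there are real parameters
$(\theta_i)_{i\in B}$ whose log-exponential rule agrees with $r$ on every pair
in $B$.
\end{proposition}

\begin{proof}
\emph{The slopes at the two ends.} Give distinct $i,j\in B$ positive claims
$(a,b)$, and let $\gamma$ extend $\Pi(a,b)$. Each segment of $\gamma$ containing
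$\Pi(a,b)$ is a translate of a path for positive claims, so $\gamma_i$ and
$\gamma_j$ are strictly increasing on $\R$. Thus $\gamma$ traces the graph of
\[
 P:=\gamma_j\circ\gamma_i^{-1}=\gamma_i^{-1}-\id,\qquad P(0)=0,\quad P(a)=b.
\]
This function is defined on an open interval containing $[0,a]$. It is strictly
increasing, and it is convex or concave. Its one-sided derivatives are therefore
positive and finite.

The initial slope at $(a,b)$ is $P'_+(0)$ for $r$ and $P'_-(a)$ for $r^\ast$. So
Lemma~\ref{lem:direction} applies to both rules. Let $(h_i)$ be the functions it
gives for $r$, and $(g_i)$ those for $r^\ast$. For every $x>0$ in the domain of
$P$, the graph over $[0,x]$ is $\Pi(x,P(x))$ by \eqref{eq:segment}. Its slopes
at the two ends give
\begin{equation}\label{eq:ends}
 \frac{h_j(P(x))}{h_i(x)}=P'_+(0)=\frac{h_j(b)}{h_i(a)},
 \qquad
 \frac{g_j(P(x))}{g_i(x)}=P'_-(x).
\end{equation}

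\emph{Differentiation.} By \eqref{eq:ends}, on a neighbourhood of $x=a$ we have
\begin{equation}\label{eq:invariant}
 \frac{h_i(x)}{h_i(a)}=\frac{h_j(P(x))}{h_j(b)}.
\end{equation}
Given $i$ and $a$, we are free to choose $j\ne i$ and a point $b$ at which the
monotone function $h_j$ is differentiable. Then \eqref{eq:invariant} shows that
$h_i$ is continuous at $a$ and has a finite left derivative there, which we
denote by $h_i'(a)$. This holds for all $i$ and $a$. We may therefore take left
derivatives in \eqref{eq:invariant} at $x=a$ for arbitrary $i\ne j$ and $a,b$.
Since $P'_-(a)=g_j(b)/g_i(a)$, the result is
\[
 \frac{g_i(a)\,h_i'(a)}{h_i(a)}=\frac{g_j(b)\,h_j'(b)}{h_j(b)}.
\]
Both sides must equal a constant $\alpha\ge0$, independent of the claimant and
the claim. For $r^\ast$ the roles of $g$ and $h$ are exchanged, so each $g_i$ is
continuous too, and there is a constant $\beta\ge0$ with
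\begin{equation}\label{eq:system}
 h_i'=\alpha\,\frac{h_i}{g_i},\qquad g_i'=\beta\,\frac{g_i}{h_i}
 \qquad(i\in B).
\end{equation}
The right-hand sides are continuous, so $h_i$ and $g_i$ are $C^1$ and these are
ordinary derivatives.

\emph{Solution.} Suppose $\beta=0$. Then $g_i$ and $g_j$ are constants, and by
\eqref{eq:ends} every path for $i$ and $j$ is straight with slope $g_j/g_i$.
This is impossible, since $b/a$ is arbitrary. So $\beta>0$, and $\alpha>0$ by
duality. Dividing all $g_i$ by $\alpha$ and all $h_i$ by $\beta$ preserves
\eqref{eq:ends} and makes $\alpha=\beta=1$ in \eqref{eq:system}. Then
\[
 \Big(\frac1{g_i}\Big)'=-\frac1{g_ih_i}=\Big(\frac1{h_i}\Big)',
\]
so $1/g_i=1/h_i+\theta_i$ for some $\theta_i\in\R$. Hence
\[
 h_i'=h_i/g_i=1+\theta_ih_i.
\]
To find the initial value, let $x\downarrow0$ in
$h_j(P(x))h_i(a)=h_i(x)h_j(b)$. This gives $h_j(0^+)h_i(a)=h_i(0^+)h_j(b)$ for
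all $a,b$. The left side does not depend on $b$, while $h_j$ is strictly
increasing, so $h_i(0^+)=0$. Therefore $h_i=\varphi_{\theta_i}$, and the first
identity in \eqref{eq:ends} says that the points of $\Pi(a,b)$ satisfy
\eqref{eq:logexp}.
\end{proof}

\subsection{The boundary case}\label{sec:boundary}

If a claimant can finish first, we record what two others have received at that
moment. These two amounts will be their weights.

\begin{proposition}[The boundary case]\label{prop:boundary}
Suppose one member of $B$ finishes before another for some positive claims. Then
there are positive weights $(w_i)_{i\in B}$ whose weighted CEA rule agrees with
$r$ on every pair in $B$.
\end{proposition}

\begin{proof}
Suppose $i$ can finish before $j$, and let $k$ be any third member of $B$. We
first show that the pair $\{j,k\}$ follows weighted CEA.

\emph{Claimant $i$ can also finish before $k$.} On a path for $\{i,j\}$ where
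$i$ finishes first, take a short segment whose interior contains the point at
which $i$ finishes. Its displacement $(a,b)$ is positive, and by
\eqref{eq:segment} claimant $i$ finishes before $j$ for these claims. If the
segment is short enough, Lemma~\ref{lem:tied} gives a claim $d$ for $k$ with
$I_j=I_k$. For the claims $(a,b,d)$, claimant $i$ then finishes before $k$.

\emph{A point common to all long paths.} Apply Lemma~\ref{lem:early}, with claim
$1$ for $i$, to the pairs $\{i,j\}$ and $\{i,k\}$. This gives two numbers, which
we collect in $s=(s_j,s_k)$. Both are positive, since otherwise the same lemma
would give $i$ absolute priority. Let $c=(c_j,c_k)\ge s$, and consider the three
claims $(1,c_j,c_k)$. By CONS on $\{i,j\}$ and $\{i,k\}$, the awards when $i$
finishes are $(1,s_j,s_k)$. By CONS on $\{j,k\}$,
\begin{equation}\label{eq:cap}
 s\in\Pi(c)\qquad\text{for all }c\ge s.
\end{equation}

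\emph{The paths for $\{j,k\}$.} By \eqref{eq:cap}, CU and induction,
$ms\in\Pi(c)$ whenever $m$ is a positive integer and $c\ge ms$. For $m\ge2$, the
path $\Pi(ms)$ contains the three collinear points $0,s,ms$. A convex or concave
function that meets its chord at an interior point is affine, so this path is
straight.

Any claims vector for the pair can be written as $c=ts+z$, where $t\ge0$ and
$z\ge0$ has at most one positive coordinate. Take an integer $m\ge\max\{t,2\}$.
The path $\Pi(ms+z)$ contains $ms$, so by CD and monotonicity it is the broken
line through $0$, $ms$ and $ms+z$. Applying CU at its point $(m-t)s$ shows that
$\Pi(c)$ is the broken line through $0$, $ts$ and $c$. This is weighted CEA with
weights $s$.

\emph{Common weights.} Under weighted CEA, either member of a pair can finish
first. By what we have just proved, every pair in $B$ that shares a member with
a weighted CEA pair also follows weighted CEA. Hence all pairs in $B$ do. The
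initial slope for each pair is the ratio of its weights, so
Lemma~\ref{lem:direction} supplies the common weights $w_i:=h_i(1)$, $i\in B$.
\end{proof}

\subsection{Proof of the characterisation}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} Take a priority composition as in the theorem. Of two
claimants in different classes, the later one receives something only if the
earlier one is paid in full, so their awards lie on their own path. Within a
class of type (i), the level $\lambda$ or $\mu$ that serves the class also
serves each pair. Within a class of type (ii) there is nothing to check. So CONS
holds.

By Lemma~\ref{lem:pairs}, it remains to verify CD and CU on pairs.
Proposition~\ref{prop:chambers} covers the difference rules, including absolute
priority. For a log-exponential rule, fix a claimant and drop the index. Let $x$
be the award on claim $c$ at level $\lambda$. Let $y$ and $z$ be the awards on
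claims $x$ and $c-x$ at level $\lambda'$. Then
$\varphi_\theta(y)=\lambda\lambda'\varphi_\theta(c)$, and the identity
$\varphi_\theta(x+u)=\varphi_\theta(x)+e^{\theta x}\varphi_\theta(u)$, used for
$u=z$ and $u=c-x$, gives
\[
 \varphi_\theta(x+z)
 =\varphi_\theta(x)+\lambda'\big(\varphi_\theta(c)-\varphi_\theta(x)\big)
 =(\lambda+\lambda'-\lambda\lambda')\,\varphi_\theta(c).
\]
So $y$ and $x+z$ are awards on $c$ at levels that do not depend on the claimant.
This gives CD and CU. The same holds for weighted CEA, where levels $\mu$ and
$\mu'$ combine to $\min\{\mu,\mu'\}$ and $\mu+\mu'$. Its dual is weighted CEL.

\emph{Necessity.} Let $r$ satisfy CONS, CD and CU, and take the ordered classes
of Proposition~\ref{prop:priority}. Pairs from different classes follow absolute
priority. A class with two members satisfies (ii) by
Proposition~\ref{prop:chambers}. Let $B$ be a larger class. If one of its
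members can finish before another, Proposition~\ref{prop:boundary} gives
weighted CEA on the pairs in $B$. If one can start before another, then the
latter can finish first under $r^\ast$, which has the same classes. In that case
$r^\ast$ is weighted CEA and $r$ is weighted CEL on the pairs in $B$. Otherwise
$r$ is strictly interior on $B$, and Proposition~\ref{prop:interior} applies.

Thus $r$ agrees on all pairs with a priority composition of the stated form.
Both rules satisfy CONS, so they are equal by Lemma~\ref{lem:pairs}. Finally,
CONT holds by Lemma~\ref{lem:cont}(b).
\end{proof}

\appendix

\section{Consistency and the reduction to pairs}\label{app:pairs}

\begin{lemma}[Reduction to pairs; \citealp{Chun1999,HokariThomson2008}]\label{lem:pairs}
Let $r$ satisfy CONS, and let its two-claimant restrictions satisfy CD and CU.
For $|N|\ge2$, we have $x\in\Pi(c)$ if and only if $x_{ij}\in\Pi(c_{ij})$ for
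all pairs in $N$. Consequently $r$ is the only rule with these restrictions that
satisfies CONS, and it satisfies CD and CU on every population.
\end{lemma}

\begin{proof}
One direction is CONS. For the other, suppose $x$ differs from
$y:=r(c,\norm x)$. Then $x_i>y_i$ and $x_j<y_j$ for some $i,j$. So $x_{ij}$ and
$y_{ij}$ cannot both lie on the nondecreasing path $\Pi(c_{ij})$, although
$y_{ij}$ does by CONS. This proves the equivalence, and uniqueness follows.

Now let $x\in\Pi(c)$. If $z\in\Pi(x)$, then
$z_{ij}\in\Pi(x_{ij})\subseteq\Pi(c_{ij})$ for all pairs, so $z\in\Pi(c)$. If
$z\in\Pi(c-x)$, then likewise $x_{ij}+z_{ij}\in\Pi(c_{ij})$ for all pairs, so
$x+z\in\Pi(c)$. With one claimant both axioms are trivial.
\end{proof}

\section{Difference rules}\label{app:chambers}

The only results from the main text used here are duality and
Lemma~\ref{lem:cont}(a), neither of which depends on
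Proposition~\ref{prop:chambers}.

\begin{proof}[Proof of Proposition~\ref{prop:chambers}]
Under a difference rule, let $c$ be the displacement over $[t,t+L]$ and let
$x=r(c,E)$. Then $x$ and $c-x$ are the displacements over $[t,t+E]$ and
$[t+E,t+L]$, so \eqref{eq:segment} gives CD and CU.

Conversely, assume CD and CU, fix $c$, and put $\gamma(t):=r(c,t)$ for
$0\le t\le\norm c$. For a segment over $[t,t+L]$ in this range, CD shows that
$\gamma(t)$ and $\gamma(t+E)$ lie on $\Pi(\gamma(t+L))$. Applying CU to that
path at $\gamma(t)$ gives \eqref{eq:segment}.

\emph{Extension.} By Lemma~\ref{lem:cont}(a), $d\mapsto r(c+d,1)$ is a
continuous map of the line segment $\{d\in\R_+^2:\norm d=1\}$ into itself. It
has a fixed point $d$, and CU gives $r(c+d,1+E)=d+r(c,E)$. So, up to
translation, every award path is the final part of a path whose total claim is
larger by one. By duality it is also the initial part of such a path. Extending
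alternately at the two ends defines $\gamma$ on all of $\R$. Each segment lies
in a translate of an award path, so $\gamma$ is nondecreasing and satisfies
$\gamma_i(t)+\gamma_j(t)=t$ and \eqref{eq:segment}.

\emph{Convexity.} Fix $\delta>0$ and let $D(t):=\gamma_i(t+\delta)-\gamma_i(t)$.
If $D(t)=D(t+L)$ with $L>0$, then the segments over $[t,t+L]$ and
$[t+\delta,t+\delta+L]$ have the same displacement. By \eqref{eq:segment} they
are translates of each other, which says that $D$ is constant on $[t,t+L]$. A
continuous function whose level sets are intervals is monotone. Hence
\[
 t\longmapsto\frac1\delta\int_t^{t+\delta}\gamma_i(u)\,du,
\]
whose derivative is $D/\delta$, is convex or concave. One of these alternatives
occurs along a sequence $\delta\downarrow0$, and the averages converge pointwise
to $\gamma_i$. So $\gamma_i$ is convex or concave, and $\gamma$ is a difference
curve.
\end{proof}

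\end{document}
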